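\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wed}{\wedge}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[The bounded subsolution theorem]{A short proof of the bounded subsolution theorem for complex Hessian equations on Hermitian manifolds}
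\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko\l odziej and Nguyen proved that the Dirichlet problem for the complex $m$-Hessian equation on a compact Hermitian manifold with boundary, with a measure on the right hand side, has a bounded solution whenever it has a bounded subsolution. We give a short proof of this theorem and of its version, with uniqueness, for strictly $m$-pseudoconvex domains. The Hessian measure of a bounded function is constructed along the way. The argument rests on one integration by parts lemma for smooth functions, which implies that subsolutions form a closed family in $L^1_\loc$. It uses neither quasi-continuity nor polar sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\om)$ be a Hermitian manifold of dimension $n$, let $1\le m\le n$, and let $\al$ be a smooth real $(1,1)$-form. The complex Hessian operator
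$$
H_{m,\al}(u)=(\al+dd^cu)^m\wed\om^{n-m}
$$
is a Laplacian for $m=1$ and the Monge-Amp\`ere operator for $m=n$. It is degenerate elliptic on the class of $(\al,m)$-subharmonic functions. A subsolution theorem asserts that one can solve $H_{m,\al}(u)=\mu$ once one can solve $H_{m,\al}(\ul u)\ge\mu$.

For measures $\mu$ and bounded functions the first such theorem is due to Ko\l odziej \cite{Ko95}, who treated the Monge-Amp\`ere equation in $\bC^n$ within the theory of Bedford and Taylor \cite{BT82}. Nguyen \cite{Ng12} extended it to the Hessian equation with the Euclidean metric, building on B\l ocki \cite{Bl05} and Dinew-Ko\l odziej \cite{DK14}. For a Hermitian metric and smooth data, the Dirichlet problem was solved in small balls by Gu and Nguyen \cite{GN18}, and on manifolds with boundary, given a subsolution, by Collins and Picard \cite{CP22}.

Ko\l odziej and Nguyen settled the general case, first for $m=n$ in \cite{KN21} and then for all $m$ in \cite{KN23}. The main theorem of the latter paper \cite[Theorem~9.1]{KN23} reads as follows. Let $\ov M$ be compact with non-empty boundary, let $\vphi\in C^0(\partial M)$, and let $\mu$ be a positive Radon measure on $M$. {\em If some bounded $(\al,m)$-subharmonic function $\ul u$ with boundary values $\vphi$ satisfies $H_{m,\al}(\ul u)\ge\mu$, then some bounded $(\al,m)$-subharmonic function $u$ with the same boundary values satisfies $H_{m,\al}(u)=\mu$.} It comes with a version for strictly $m$-pseudoconvex domains, where the solution is unique \cite[Theorem~8.7]{KN23}. Both statements presuppose the existence of the Hessian measure of a bounded function \cite[Theorem~3.3]{KN23}. We prove these three results as Theorems~\ref{thm:manifold}, \ref{thm:domain} and \ref{thm:wedge}, respectively.

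The obstacle is that $\om$ is not closed. Integration by parts produces the forms $(dd^cu)^{m-1}\wed\om^p$ with $p<n-m$, which have no sign. The proof in \cite{KN23} overcomes this by developing a whole potential theory. It passes through weighted Sobolev spaces, quasi-continuity for two capacities, a weak comparison principle, capacity estimates for extremal functions, the equivalence of negligible and polar sets, and $L^p$ stability. Later work in the Hermitian setting, such as \cite{PSWZ25, Su25}, builds on that theory. For the Euclidean metric, Kang, Lee and Li \cite{KLL26} recently gave another approach to the convergence theorems, by Dirichlet forms.

We need none of the tools just listed, for three reasons. First, every integration by parts is done for smooth functions. A decreasing sequence of smooth functions has bounded energies, and the convergence of these numbers along a subsequence forces convergence in an integrated form of capacity (Proposition~\ref{prop:decreasing}). This is proved once, for all degrees, before any Hessian measure is defined. Second, the H\"older type estimate in Lemma~\ref{lem:main}(c) replaces a Hessian measure by a smooth volume form at a small cost. This does the work of the theory of polar sets, and shows that $L^1_\loc$-limits of subsolutions are subsolutions (Proposition~\ref{prop:closed}). Third, we never solve a local problem with a measure on the right hand side. We take a maximal subsolution $u$ and solve smooth problems above it. Their limit is a subsolution, so it equals $u$, and this gives the equation (Theorem~\ref{thm:general}).

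Several ingredients are borrowed. Corollary~\ref{cor:torsion} is the pointwise content of \cite[Lemma~2.3]{KN16} and \cite[Lemma~2.4]{KN23}. We derive it from an identity obtained by differentiating the classical recursion for quotients of elementary symmetric polynomials (see \cite{HS99}). Monotonicity of the energy is standard \cite{Ce98}, as are convergence in capacity \cite{Xi96} and the way a comparison inequality bounds capacities \cite{Ko05}. Comparison inequalities with a torsion error, and their use near a maximum point, come from \cite{DK12, KN15}. The approximation of $\mu$ in Theorem~\ref{thm:general} follows \cite{Ko95}, and the local lifting of a subsolution follows \cite{KN21, KN23}. The closest antecedents of Proposition~\ref{prop:closed} are \cite[Lemma~5.2]{Ce98}, \cite[Lemmas~8.3 and 8.5]{KN23} and \cite[Theorem~1.1]{Su25}.

The facts used without proof are G\aa rding's inequality, linear potential theory, and two results of \cite{GN18} in small balls: smooth solvability and smooth approximation. They are stated in Section~\ref{sec:prelim}, and \cite{KN23} starts from them as well. No result of \cite{KN23} is used. Its theorems on quasi-continuity and polar sets are of independent interest and are not reproved here.

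\section{Generalized $m$-subharmonic functions}\label{sec:prelim}

\subsection{Elementary symmetric polynomials}

For $x\in\bR^N$ write $x_I=\prod_{i\in I}x_i$ and $S_p(x)=\sum_{|I|=p}x_I$. Thus $S_0=1$, and $S_p=0$ for $p<0$ or $p>N$. Let $x|i$ be the vector $x$ with its $i$-th entry deleted, and put
$$
D_p=S_p^2-S_{p-1}S_{p+1}.
$$
Substituting $S_q(x)=S_q(x|i)+x_iS_{q-1}(x|i)$ on the left hand sides, one checks that
\begin{align}
S_p(x)S_{p-1}(x|i)-S_{p-1}(x)S_p(x|i)&=x_iD_{p-1}(x|i),\label{eq:id1}\\
S_p(x)S_p(x|i)-S_{p+1}(x)S_{p-1}(x|i)&=D_p(x|i).\label{eq:id2}
\end{align}

\begin{lem}\label{lem:newton}
For all $x\in\bR^N$ and $p\ge0$ we have $\sum_{|I|=p}x_I^2\le(p+1)D_p(x)$.
\end{lem}

\begin{proof}
The case $p=0$ is trivial. For $p\ge1$, multiply \eqref{eq:id1} by $x_i$ and sum over $i$. Since $\sum_ix_iS_{q-1}(x|i)=qS_q(x)$, we get
$$
\sum_i x_i^2D_{p-1}(x|i)=pS_p^2-(p+1)S_{p-1}S_{p+1}\le(p+1)D_p(x).
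$$
By induction on $p$, the left hand side is at least
$$
\frac1p\sum_ix_i^2\sum_{|J|=p-1,\ i\notin J}x_J^2=\sum_{|I|=p}x_I^2.\qedhere
$$
\end{proof}

We normalize $dd^c=i\partial\bar\partial$. Let $\Ga_m$ be the cone of real $(1,1)$-forms whose eigenvalues $\la$ with respect to $\om$ satisfy $S_1(\la),\dots,S_m(\la)>0$. By G\aa rding \cite{Ga59} it is convex, and
\begin{equation}\label{eq:garding}
\ga_1\wed\dots\wed\ga_k\wed\om^{n-k}\ge0\quad\text{for }\ga_1,\dots,\ga_k\in\ov\Ga_m,\ k\le m.
\end{equation}
Semipositive forms lie in $\ov\Ga_m$. Hence for $\ga\in\ov\Ga_m$ and $1\le k\le m$ the form $\ga^{k-1}\wed\om^{n-k}$ is semipositive, that is, $S_{k-1}(\la|\ell)\ge0$ for all $\ell$. It is positive definite if $\ga\in\Ga_m$. We often expand $(\ga+\ga')^k\wed\om^{n-k}$ and discard terms, which is allowed by \eqref{eq:garding}.

\begin{cor}\label{cor:torsion}
Let $\ga\in\ov\Ga_m$, $1\le k\le m$ and $T=\ga^{k-1}$. For every $(1,0)$-form $\xi$,
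$$
|T|\le C\,\frac{T\wed\om^{n-k+1}}{\om^n},\qquad
|\xi\wed T|^2\le C\,\frac{i\xi\wed\bar\xi\wed T\wed\om^{n-k}}{\om^n}\cdot\frac{T\wed\om^{n-k+1}}{\om^n},
$$
where the norms are taken with respect to $\om$ and $C=C(n)$.
\end{cor}

\begin{proof}
Put $p=k-1$, and work in an $\om$-orthonormal frame which diagonalizes $\ga$. The numbers $S_{p-1}(\la)$, $S_p(\la)$, $S_{p+1}(\la)$ and $S_{p-1}(\la|\ell)$ are nonnegative. So Lemma~\ref{lem:newton} and \eqref{eq:id2} give
$$
\sum_{|I|=p}\la_I^2\le kS_p(\la)^2,\qquad
\sum_{|I|=p,\ \ell\notin I}\la_I^2\le kD_p(\la|\ell)\le kS_p(\la|\ell)S_p(\la).
$$
Up to positive dimensional factors, $|T|^2=\sum_I\la_I^2$ and $|\xi\wed T|^2=\sum_\ell|\xi_\ell|^2\sum_{I\not\ni\ell}\la_I^2$, while the two quotients in the statement are $S_p(\la)$ and $\sum_\ell|\xi_\ell|^2S_p(\la|\ell)$.
\end{proof}

\subsection{$m$-subharmonic functions on Hermitian manifolds}

\begin{defn}
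A function $u$ is {\em $(\al,m)$-subharmonic} ($(\al,m)$-sh) if it is locally the sum of a smooth function and a subharmonic function for the Laplacian $f\mapsto dd^cf\wed\om^{n-1}$, and if
$$
(\al+dd^cu)\wed\ga_1\wed\dots\wed\ga_{m-1}\wed\om^{n-m}\ge0
$$
as a current for all smooth $\ga_1,\dots,\ga_{m-1}\in\Ga_m$. When $\al=0$ we say {\em $m$-sh}.
\end{defn}

For $u\in C^2$ this means $\al+dd^cu\in\ov\Ga_m$. All our functions are locally bounded. The definition asks for subharmonicity with respect to a family of linear elliptic operators, so the following properties come from linear theory (see \cite[Sections~2 and 9]{GN18}).

\begin{itemize}
\item[(P1)] If $u$ is $(\al,m)$-sh, then $u(x)=\operatorname{ess\,lim\,sup}_{z\to x}u(z)$. So if $v$ is upper semicontinuous and $u\le v$ almost everywhere, then $u\le v$ everywhere.
\item[(P2)] The class is stable under maxima, uniform limits and decreasing limits. Let $u$ be $(\al,m)$-sh on $M$, and let $w\ge u$ be $(\al,m)$-sh in a ball $B\Subset M$, with $\limsup_{z\to x}w(z)\le u(x)$ for $x\in\partial B$. Then the function equal to $w$ in $B$ and to $u$ elsewhere is $(\al,m)$-sh.
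\item[(P3)] A locally uniformly bounded sequence of $(\al,m)$-sh functions has a subsequence converging in $L^1_\loc$ to an $(\al,m)$-sh function. If $u_j\to u$ in this sense and $V\ge u$ is continuous, then $\limsup_j\sup_K(u_j-V)\le0$ for every compact $K$ (Hartogs' lemma).
\item[(P4)] Let $\ov D$ be compact and connected with non-empty $C^2$ boundary, and let $\vphi\in C^0(\partial D)$. There is $h\in C^0(\ov D)\cap C^\infty(D)$ with $(\al+dd^ch)\wed\om^{n-1}=0$ and $h|_{\partial D}=\vphi$. By the maximum principle, $u\le h$ for every $(\al,m)$-sh function $u$ in $D$ whose upper limit at $\partial D$ is at most $\vphi$.
\end{itemize}

\begin{thm}[{\cite[Theorems~1.1 and 3.18]{GN18}}]\label{thm:GN}
Let $B$ be a coordinate ball of sufficiently small radius, depending only on $\om$, $\al$ and the chart.
\begin{itemize}
\item[(a)] For $0<F\in C^\infty(\ov B)$ and $\psi\in C^\infty(\partial B)$ there is $w\in C^\infty(\ov B)$ with $\al+dd^cw\in\Ga_m$, $H_{m,\al}(w)=F\om^n$ and $w|_{\partial B}=\psi$.
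\item[(b)] Every $(\al,m)$-sh function $u$ in a neighborhood of $\ov B$ is the limit on $\ov B$ of a decreasing sequence of $(\al,m)$-sh functions $u_j\in C^\infty(\ov B)$.
\end{itemize}
\end{thm}

We call $B$ {\em small} if this holds both for $\al$ and for the zero form, and we call $\{u_j\}$ a {\em regularization} of $u$. Adding $|z|^2/j$, we may assume that $\al+dd^cu_j\in\Ga_m$ on $\ov B$. If $|u|\le A$ on $\ov B$, then by Dini's argument $|u_j|\le A+1$ for large $j$.

Replacing $(\al,u)$ by $(\al-dd^c\rho,u+\rho)$ does not change $\al+dd^cu$. Taking for $\rho$ a large multiple of $|z|^2$, {\em we assume in all local arguments that $\al\le0$}. Then $(\al,m)$-sh functions are $m$-sh.

\subsection{Integral estimates for smooth functions}

Fix a coordinate ball $B$ and a form $\al\le0$, possibly zero. Let $\cP$ be the cone of smooth $m$-sh functions in $B$. For $0\le k\le m$ write
$$
H_{k,\al}(u)=(\al+dd^cu)^k\wed\om^{n-k},\qquad H_k=H_{k,0}.
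$$
For a compact set $K\subset B$ and a bounded Borel function $f$, define
$$
\|f\|_{k,K}=\sup\Big\{\int_K|f|\,H_k(w):\ w\in\cP,\ 0\le w\le1\Big\}.
$$
Below, $C$ depends only on $\om$, $\al$, $B$, the compact set and test form at hand, and a bound $A$ for the absolute values of the $m$-sh functions involved. For $w\in\cP$ and $l\le k$ we have $H_l(w)\le CH_k(w+|z|^2)$ on $K$. Rescaling $w$, we get
\begin{equation}\label{eq:scale}
\int_K|f|\,H_k(w)\le C\|f\|_{k,K},\qquad \|f\|_{l,K}\le C\|f\|_{k,K}.
\end{equation}
Let $\theta$ be a test form supported in $K$, let $f\in C^2$, and let $1\le k\le m$. Stokes' theorem and Corollary~\ref{cor:torsion} give
\begin{equation}\label{eq:stokes}
\Big|\int dd^cf\wed(dd^cw)^{k-1}\wed\theta\Big|=\Big|\int f\,(dd^cw)^{k-1}\wed dd^c\theta\Big|\le C\|f\|_{k-1,K}.
\end{equation}
Take $f=w$ and $\theta=\chi\om^{n-k}$ with a cut-off function $\chi$. By induction on $k$ we obtain the Chern-Levine-Nirenberg inequality
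\begin{equation}\label{eq:CLN}
\|1\|_{k,K}<\infty\quad\text{for all }K\text{ and }k\le m.
\end{equation}
In particular $\|\cdot\|_{k,K}$ is a finite seminorm.

\begin{lem}\label{lem:main}
Let $1\le k\le m$, and let $u,v,g\in\cP$ be bounded by $A$. Let $\theta$ be a test form and $\chi\ge0$ a test function, both supported in $K$.
\begin{itemize}
\item[(a)] $\big|\int[(dd^cu)^k-(dd^cv)^k]\wed\theta\big|\le C\|u-v\|_{k-1,K}$.
\item[(b)] If $u$ and $v$ are $(\al,m)$-sh, then
$$
\int_{\{u>v\}}\chi\,[H_{k,\al}(u)-H_{k,\al}(v)]\le C\|(u-v)_+\|_{k-1,K}.
$$
\item[(c)] $\big|\int\chi g\,[H_k(u)-H_k(v)]\big|\le C\|u-v\|_{k,K}^{1/2}$.
\item[(d)] If $u\ge v$, then $\int\chi g\,[H_k(u)-H_k(v)]\ge-C\|u-v\|_{k-1,K}^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $f=u-v$, $u_t=tu+(1-t)v$ and $\al_t=\al+dd^cu_t$. Then
\begin{equation}\label{eq:segment}
\al_1^k-\al_0^k=k\int_0^1dd^cf\wed\al_t^{k-1}\,dt.
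\end{equation}
Item (a) is \eqref{eq:segment} for $\al=0$, combined with \eqref{eq:stokes}.

(b) Let $\phi$ be smooth and convex, with $0\le\phi(s)\le s_+$. Since $\phi'(f)\,dd^cf\le dd^c\phi(f)$ and $\al_t^{k-1}\wed\om^{n-k}\ge0$,
\begin{equation}\label{eq:kato}
\begin{aligned}
\int\chi\,\phi'(f)\,[H_{k,\al}(u)-H_{k,\al}(v)]
&\le k\int_0^1\!\!\int\chi\,dd^c\phi(f)\wed\al_t^{k-1}\wed\om^{n-k}\,dt\\
&\le C\|f_+\|_{k-1,K}.
\end{aligned}
\end{equation}
For the last step, expand $\al_t^{k-1}$ in powers of $dd^cu_t$, put the powers of $\al$ into the test form, and use \eqref{eq:stokes} and \eqref{eq:scale}. The constant does not depend on $\phi$. Now let $\phi'$ tend boundedly to the indicator function of $(0,\infty)$.

(c), (d) Put $T=(dd^cu_t)^{k-1}$ and $\Theta=\chi\om^{n-k}$. As $T$ is closed,
\begin{equation}\label{eq:swap}
\int g\,dd^cf\wed T\wed\Theta=\int f\,T\wed dd^c(g\Theta)=\int f\,dd^cg\wed T\wed\Theta+R,
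\end{equation}
where $R=\int f\,T\wed[2\operatorname{Re}(i\partial g\wed\bar\partial\Theta)+g\,dd^c\Theta]$. Corollary~\ref{cor:torsion} and the Cauchy-Schwarz inequality yield
$$
|R|^2\le C\int_Kf^2H_{k-1}(u_t)\cdot\int_K\big[\,i\partial g\wed\bar\partial g\wed T\wed\om^{n-k}+H_{k-1}(u_t)\big].
$$
The function $G=(g+A)^2$ lies in $\cP$, and
$$
2i\partial g\wed\bar\partial g\wed T\wed\om^{n-k}\le dd^cG\wed T\wed\om^{n-k}\le H_k(G+u_t).
$$
So the second factor is bounded by \eqref{eq:CLN}, and $|R|\le C\|f\|_{k-1,K}^{1/2}$. Next,
$$
0\le dd^cg\wed T\wed\om^{n-k}\le H_k(g+u_t).
$$
Hence the last integral in \eqref{eq:swap} is at most $C\|f\|_{k,K}$ in absolute value, and it is nonnegative if $f\ge0$. Integrating in $t$ and using \eqref{eq:segment} we get (d). We also get (c), since $\|f\|_{k-1,K}\le C\|f\|_{k,K}\le C$.
\end{proof}

\begin{prop}\label{prop:decreasing}
If a uniformly bounded sequence $u_j\in\cP$ decreases to $u$, then $\|u_j-u\|_{k,K}\to0$ for all $k\le m$ and all compact $K\subset B$.
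\end{prop}

\begin{proof}
We use induction on $k$. For $k=0$ this is the monotone convergence theorem. Let $k\ge1$. Choose a test function $\chi\ge0$ with $\chi=1$ on $K$, and put $K'=\supp\chi$. The energies
$$
E_j=\int\chi u_jH_k(u_j)
$$
are bounded by \eqref{eq:CLN}. As $\|u_j-u\|_{k,K}$ is non-increasing, we may pass to a subsequence along which $E_j$ converges. By the induction hypothesis,
$$
\veps_i:=\sup_{j>i}|E_i-E_j|+\|u_i-u\|_{k-1,K'}^{1/2}\longrightarrow0.
$$
Let $i<j$ and $f=u_i-u_j$, so that $0\le f\le u_i-u$. By Lemma~\ref{lem:main}(d),
\begin{equation}\label{eq:energy}
\int\chi fH_k(u_j)=E_i-E_j-\int\chi u_i\,[H_k(u_i)-H_k(u_j)]\le C\veps_i.
\end{equation}
Now take $w\in\cP$ with $0\le w\le1$, take $0<\de<1$, and set $v=u_i+\de(w-2)$. Then
$$
\{f>2\de\}\subset\{v>u_j\}\subset\{f>\de\},\qquad(v-u_j)_+\le f,\qquad H_k(v)\ge\de^kH_k(w).
$$
Lemma~\ref{lem:main}(b) with $\al=0$, followed by \eqref{eq:energy}, gives
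$$
\de^k\int_{K\cap\{f>2\de\}}H_k(w)\le\int_{\{f>\de\}}\chi H_k(u_j)+C\|f\|_{k-1,K'}\le C\veps_i/\de.
$$
Therefore $\int_KfH_k(w)\le C\de+C\de^{-k-1}\veps_i$. Letting $j\to\infty$ and taking the supremum over $w$, we get the same bound for $\|u_i-u\|_{k,K}$. Let $i\to\infty$ and then $\de\to0$.
\end{proof}

\section{Wedge products of bounded functions}

Let $u$ be a locally bounded $m$-sh function, and let $\{u_j\}$ be a regularization on a small ball $B$. By Proposition~\ref{prop:decreasing} and Lemma~\ref{lem:main}(a), for $k\le m$ the forms $(dd^cu_j)^k$ converge as currents in $B$, and the limit does not depend on the regularization. The local limits therefore patch to a current $(dd^cu)^k$. For several functions $u^1,\dots,u^k$ we use the polarization identity
\begin{equation}\label{eq:polar}
k!\,dd^cu^1_j\wed\dots\wed dd^cu^k_j=\sum_{\emptyset\ne I\subset\{1,\dots,k\}}(-1)^{k-|I|}\Big(dd^c\sum_{s\in I}u^s_j\Big)^k.
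\end{equation}
It shows that the left hand side converges too, and we define
$$
dd^cu^1\wed\dots\wed dd^cu^k=\lim_{j\to\infty}dd^cu^1_j\wed\dots\wed dd^cu^k_j.
$$
If $u$ is $(\al,m)$-sh, with $\al\le0$ as usual, we set
$$
H_{m,\al}(u)=\sum_{k=0}^m\binom mk(dd^cu)^k\wed\al^{m-k}\wed\om^{n-m}=\lim_{j\to\infty}H_{m,\al}(u_j),
$$
where $u_j$ is a regularization by $(\al,m)$-sh functions. The second expression shows that this is a globally defined positive Radon measure, and that $H_{m,\al}(u)\le H_m(u)$ in a chart where $\al\le0$.

\begin{lem}\label{lem:limit}
Let $u^1_j,\dots,u^p_j$ be regularizations on $B$ of bounded $m$-sh functions $u^1,\dots,u^p$. For $\Phi\in C^1(\bR^p)$ put $f_j=\Phi(u^1_j,\dots,u^p_j)$ and $f=\Phi(u^1,\dots,u^p)$. Let signed measures $\nu_j$ converge weakly to $\nu$ in $B$. Suppose that $|\nu_j|\le CH_m(w_j)$ on each compact set, for a uniformly bounded sequence $w_j\in\cP$. Then $f_j\nu_j\to f\nu$ weakly.
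\end{lem}

\begin{proof}
For $j\ge i$, both $|f_j-f_i|$ and $|f-f_i|$ are bounded by $e_i=L\sum_s(u_i^s-u^s)$, where $L$ is a Lipschitz constant of $\Phi$ on a large cube. Let $\chi$ be a test function with support $K$. By \eqref{eq:scale},
$$
\int|\chi|e_i\,d|\nu_j|\le C\|e_i\|_{m,K}.
$$
The same bound holds for $\nu$, because $e_i$ is nonnegative and lower semicontinuous. Since $f_i$ is continuous, $\int\chi f_i\,d\nu_j\to\int\chi f_i\,d\nu$. Hence
$$
\limsup_{j\to\infty}\Big|\int\chi f_j\,d\nu_j-\int\chi f\,d\nu\Big|\le C\|e_i\|_{m,K},
$$
and the right hand side tends to zero by Proposition~\ref{prop:decreasing}.
\end{proof}

The lemma applies to $\nu_j=H_{m,\al}(u_j)$. It also applies to the coefficients of $T_j=dd^cu^1_j\wed\dots\wed dd^cu^k_j$ when $k\le m-1$. Indeed, by \eqref{eq:polar} and Corollary~\ref{cor:torsion},
\begin{equation}\label{eq:mixed}
|T_j|\,\om^n\le CH_k\Big(\sum_su^s_j\Big)\le CH_m\Big(|z|^2+\sum_su^s_j\Big).
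\end{equation}

\begin{thm}\label{thm:wedge}
Let $u^1,\dots,u^k$ be locally bounded $m$-sh functions, where $1\le k\le m$. The current $T=dd^cu^1\wed\dots\wed dd^cu^k$ is real, closed, symmetric and additive in each function. It has order zero if $k\le m-1$, the current $T\wed\om^{n-m}$ is positive, and
$$
T=dd^c\big(u^k\,dd^cu^1\wed\dots\wed dd^cu^{k-1}\big).
$$
In particular our definition agrees with the inductive one of \cite{KN23}.
\end{thm}

\begin{proof}
The algebraic properties and the positivity pass to the limit from the smooth case. The order is zero by \eqref{eq:mixed} and \eqref{eq:CLN}. By Lemma~\ref{lem:limit},
$$
u^k_j\,dd^cu^1_j\wed\dots\wed dd^cu^{k-1}_j\longrightarrow u^k\,dd^cu^1\wed\dots\wed dd^cu^{k-1},
$$
and it remains to apply $dd^c$.
\end{proof}

\begin{cor}\label{cor:bounded}
Let $B$ be a small ball. Item (a) of Lemma~\ref{lem:main}, and items (b), (c) with $k=m$, remain true when $u,v,g$ are bounded $m$-sh functions in a neighborhood of $\ov B$.
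\end{cor}

\begin{proof}
Write (a), (c) and \eqref{eq:kato} for regularizations. The right hand sides converge by Proposition~\ref{prop:decreasing}. The left hand sides converge by the definition of the products and by Lemma~\ref{lem:limit}. Then (b) follows from \eqref{eq:kato} as before.
\end{proof}

\section{Weak convergence}

\begin{lem}\label{lem:above}
Let $u_j,u$ be locally uniformly bounded $(\al,m)$-sh functions with $u_j\to u$ in $L^1_\loc$. Then $\|(u_j-u)_+\|_{m,K}\to0$ for every compact subset $K$ of a small ball. If moreover $u_j\ge u$ for all $j$, then $H_{m,\al}(u_j)\to H_{m,\al}(u)$ weakly.
\end{lem}

\begin{proof}
Let $V$ be a term of a regularization of $u$, and let $\de>0$. By Hartogs' lemma, $(u_j-u)_+\le V-u+\de$ on $K$ for large $j$. The seminorm of the right hand side can be made arbitrarily small, by Proposition~\ref{prop:decreasing} and \eqref{eq:CLN}. If $u_j\ge u$, this says that $\|u_j-u\|_{m,K}\to0$. Then $(dd^cu_j)^k\to(dd^cu)^k$ for all $k\le m$, by item (a) in Corollary~\ref{cor:bounded}.
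\end{proof}

By polarization, the same proof shows that the products in Theorem~\ref{thm:wedge} are continuous along decreasing sequences with locally bounded limits. The next statement is the core of the existence proof.

\begin{prop}\label{prop:closed}
Let $w_j\to w$ and $v_j\to v$ in $L^1_\loc(M)$, where all functions are $(\al,m)$-sh and locally uniformly bounded, and $v_j\ge v$. Let positive measures $\mu_j$ converge weakly to $\mu$, and suppose that
$$
\mu_j\le H_{m,\al}(w_j)\quad\text{and}\quad\mu_j\le H_{m,\al}(v_j).
$$
Then $\mu\le H_{m,\al}(w)$.
\end{prop}

\begin{proof}
We work in a small ball, with $\al\le0$. After adding a constant, all the functions are nonnegative. Let $\chi\ge0$ be a test function with support $K$. We first claim that
\begin{equation}\label{eq:L2}
\int\chi(w_j-w)^2\,d\mu_j\longrightarrow0.
\end{equation}
We have $(w_j-w)^2=2w_j^2+2w^2-(w_j+w)^2$, and the three squares on the right are uniformly bounded $m$-sh functions. Let $V$ be a term of a regularization of $v$. We use $\mu_j\le H_m(v_j)$ and apply item (c) in Corollary~\ref{cor:bounded} with $g$ equal to each square. This gives
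$$
\int\chi(w_j-w)^2\,d\mu_j\le\int\chi(w_j-w)^2H_m(V)+C\|v_j-V\|_{m,K}^{1/2},
$$
with $C$ independent of $j$ and $V$. The integral on the right tends to zero because $H_m(V)$ is smooth. By Lemma~\ref{lem:above} the last term tends to $C\|v-V\|_{m,K}^{1/2}$, which can be made arbitrarily small. This proves \eqref{eq:L2}.

Now fix $0<\de<1$. On $\{w_j+\de>w\}$ we use $\mu_j\le H_{m,\al}(w_j)$ and item (b) for the pair $w_j+\de$, $w$. On the complement we have $(w_j-w)^2\ge\de^2$. Thus
$$
\int\chi\,d\mu_j\le\int\chi H_{m,\al}(w)+C\|(w_j-w)_++\de\|_{m-1,K}+\de^{-2}\int\chi(w_j-w)^2\,d\mu_j.
$$
By Lemma~\ref{lem:above} and \eqref{eq:L2} we get $\int\chi\,d\mu\le\int\chi H_{m,\al}(w)+C\de$ in the limit. Let $\de\to0$.
\end{proof}

\section{Comparison principle}

This section is needed only for uniqueness.

\begin{prop}\label{prop:comparison}
Let $u,v$ be bounded $m$-sh functions in a bounded open set $\Om\subset\bC^n$. If $\limsup_{z\to\partial\Om}(u-v)\le0$ and $H_m(u)\ge H_m(v)$, then $u\le v$.
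\end{prop}

\begin{proof}
Suppose not. Choose $q=\veps(|z|^2-r^2)$, negative on $\Om$, with $\veps>0$ so small that $S=\sup_\Om(u+2q-v)>0$. For $0<s<S/2$ put
$$
U=u+q,\qquad f=U+q-v-S+s.
$$
Then $\sup f=s$, and $\{f>0\}$ lies in a compact set $K\subset\Om$ independent of $s$. Define
$$
T=m\int_0^1\big(t\,dd^cU+(1-t)\,dd^cv\big)^{m-1}dt=\sum_{l=0}^{m-1}(dd^cU)^l\wed(dd^cv)^{m-1-l}
$$
and $\tau=T\wed\om^{n-m+1}$. Fix $c>0$ with $dd^cq\ge c\,\om$ near $K$. Then, near $K$, the measure $\tau$ dominates $c^{m-1}\om^n$, the coefficients of $T$ are dominated by $C\tau$, and
$$
dd^c(f_+^3\,T)\wed\om^{n-m}\ge3f_+^2\,[H_m(U)-H_m(v)+c\,\tau].
$$
For smooth $u,v$ these three facts follow from \eqref{eq:garding}, Corollary~\ref{cor:torsion} and \eqref{eq:segment}, together with the convexity of $t\mapsto t_+^3$. They are local, so they pass to bounded $u,v$ by regularization and Lemma~\ref{lem:limit}.

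We have $H_m(U)\ge H_m(u)\ge H_m(v)$. Testing the last inequality against a cut-off function equal to $1$ near $K$, we obtain
$$
3c\int f_+^2\,\tau\le\int f_+^3\,T\wed dd^c\om^{n-m}\le Cs\int f_+^2\,\tau,
$$
with $C$ independent of $s$. For small $s$ this forces $f\le0$ almost everywhere for $\tau$, hence for the Lebesgue measure. By (P1) we get $f\le0$ everywhere, which contradicts $\sup f=s$.
\end{proof}

\section{The Dirichlet problem}

We first prove a statement which involves no boundary.

\begin{thm}\label{thm:general}
Let $(M,\om)$ be a Hermitian manifold, $\al$ a smooth real $(1,1)$-form, and $\mu$ a positive Radon measure on $M$. Let $\ul u$ be a locally bounded $(\al,m)$-sh function and $h$ a smooth function such that
$$
H_{m,\al}(\ul u)\ge\mu,\qquad(\al+dd^ch)\wed\om^{n-1}=0,\qquad\ul u\le h.
$$
Then there is an $(\al,m)$-sh function $u$ with $\ul u\le u\le h$ and $H_{m,\al}(u)=\mu$.
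\end{thm}

\begin{proof}
{\em Step 1: a maximal subsolution.} Let $\cF$ be the family of $(\al,m)$-sh functions $u$ with $\ul u\le u\le h$ and $H_{m,\al}(u)\ge\mu$. It contains $\ul u$. It is compact in $L^1_\loc$, by (P1), (P3) and Proposition~\ref{prop:closed} with $v_j=v=\ul u$ and $\mu_j=\mu$. Choose a positive volume form $dV$ with $\int_M(h-\ul u)\,dV<\infty$, and let $u$ minimize $\int_M(h-u)\,dV$ over $\cF$. By (P1),
\begin{equation}\label{eq:maximal}
\tilde u\in\cF\ \text{ and }\ \tilde u\ge u\quad\Longrightarrow\quad\tilde u=u.
\end{equation}
Concentric spheres are disjoint, so each point is the center of a small ball $B$ with $\mu(\partial B)=0$. It suffices to prove that $H_{m,\al}(u)=\mu$ in such a ball.

\smallskip
{\em Step 2: smooth problems above $u$.} Let $u_j$ be a regularization of $u$ on $\ov B$ with $\al+dd^cu_j\in\Ga_m$. Write $\mu=g\,H_{m,\al}(u)$ with $0\le g\le1$. Choose $g_j\in C^\infty(\ov B)$ with $0<g_j\le1$ and $g_j\to g$ in $L^1(B,H_{m,\al}(u))$. For fixed $j$ we have $g_jH_{m,\al}(u_i)\to g_jH_{m,\al}(u)$ as $i\to\infty$. Replacing $\{u_i\}$ by a subsequence chosen by the diagonal process, we obtain
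$$
\mu_j:=g_jH_{m,\al}(u_j)\longrightarrow\mu\quad\text{weakly in }B.
$$
Theorem~\ref{thm:GN}(a) provides $w_j\in C^\infty(\ov B)$ with
$$
\al+dd^cw_j\in\Ga_m,\qquad H_{m,\al}(w_j)=\mu_j,\qquad w_j=u_j\ \text{ on }\partial B.
$$
Since $H_{m,\al}(u_j)\ge H_{m,\al}(w_j)$, formula \eqref{eq:segment} shows that $u_j-w_j$ is subharmonic for a linear elliptic operator without lower order terms. Hence $u_j\le w_j$. Let $h_i$ be the function given by (P4) in $B$ for the boundary values $u_i$. Then
$$
u\le u_j\le w_j\le h_i\quad\text{in }B,\quad\text{for }j\ge i.
$$
Passing to a subsequence, we have $w_j\to w$ in $L^1_\loc(B)$, where $w$ is $(\al,m)$-sh and $u\le w\le h_i$ for all $i$. Proposition~\ref{prop:closed}, with $v_j=u_j$ and $v=u$, gives $H_{m,\al}(w)\ge\mu$ in $B$.

\smallskip
{\em Step 3: the limit is $u$.} For $x\in\partial B$ we have $\limsup_{z\to x}w(z)\le\inf_iu_i(x)=u(x)$. By (P2), the function $\tilde u$ equal to $w$ in $B$ and to $u$ elsewhere is $(\al,m)$-sh. The maximum principle gives $\tilde u\le h$. Moreover $H_{m,\al}(\tilde u)\ge\mu$, because this holds in $B$ and in $M\setminus\ov B$, and $\mu(\partial B)=0$. So $\tilde u\in\cF$, and \eqref{eq:maximal} gives $w=u$ in $B$.

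Thus $w_j\ge u$ and $w_j\to u$ in $L^1_\loc(B)$. By Lemma~\ref{lem:above},
$$
H_{m,\al}(u)=\lim_{j\to\infty}H_{m,\al}(w_j)=\lim_{j\to\infty}\mu_j=\mu\quad\text{in }B.\qedhere
$$
\end{proof}

The main theorem follows at once. The assumption $\al\in\Ga_m$ made in \cite{KN23} is not needed.

\begin{thm}\label{thm:manifold}
Let $(\ov M,\om)$ be a compact connected Hermitian manifold with non-empty smooth boundary, and let $\al$ be a smooth real $(1,1)$-form on $\ov M$. Let $\vphi\in C^0(\partial M)$, and let $\mu$ be a positive Radon measure on $M$. Suppose that a bounded $(\al,m)$-sh function $\ul u$ satisfies
$$
H_{m,\al}(\ul u)\ge\mu,\qquad\lim_{z\to x}\ul u(z)=\vphi(x)\quad\text{for }x\in\partial M.
$$
Then there is a bounded $(\al,m)$-sh function $u$ with
$$
H_{m,\al}(u)=\mu,\qquad\lim_{z\to x}u(z)=\vphi(x)\quad\text{for }x\in\partial M.
$$
\end{thm}

\begin{proof}
Let $h$ be given by (P4) for the boundary values $\vphi$, so that $\ul u\le h$. The solution from Theorem~\ref{thm:general} lies between $\ul u$ and $h$. Hence it is bounded and has boundary values $\vphi$.
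\end{proof}

Finally, let $\Om\Subset\bC^n$ be a domain, and let $\om$ be defined near $\ov\Om$. Recall that $\Om$ is {\em strictly $m$-pseudoconvex} if it has a defining function $\rho\in C^2(\ov\Om)$ with $d\rho\neq0$ on $\partial\Om$ and $dd^c\rho\in\Ga_m$ on $\ov\Om$.

\begin{thm}\label{thm:domain}
Let $\Om$ be strictly $m$-pseudoconvex, and let $\mu$ be a positive Radon measure on $\Om$. Suppose that $\mu\le H_m(\ul u)$ for a bounded $m$-sh function $\ul u$ which tends to zero at $\partial\Om$. Then for every $\vphi\in C^0(\partial\Om)$ there is a unique bounded $m$-sh function $u$ with $H_m(u)=\mu$ and $\lim_{z\to x}u(z)=\vphi(x)$ for $x\in\partial\Om$.
\end{thm}

\begin{proof}
Uniqueness follows from Proposition~\ref{prop:comparison}. For existence, use the Weierstrass theorem to write $\vphi=\sum_j\psi_j$ on $\partial\Om$, with real polynomials $\psi_j$ such that the numbers $a_j=\sup_{\ov\Om}|\psi_j|$ are summable. Choose $A_j>0$ so large that $\psi_j+A_j\rho$ is $m$-sh. The series
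$$
b=\sum_j\max\{\psi_j+A_j\rho,\,-a_j\}
$$
converges uniformly on $\ov\Om$ to a continuous $m$-sh function with boundary values $\vphi$. By Theorem~\ref{thm:wedge}, $H_m(\ul u+b)\ge H_m(\ul u)\ge\mu$. Now apply Theorem~\ref{thm:general} to $\ul u+b$ and to the function $h$ given by (P4) for $\vphi$.
\end{proof}

\end{document}
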